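# A selection rule for time-crystalline motion in the Heisenberg magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the easy-plane Heisenberg XXZ chain, with anisotropy $\Delta=\cos\eta$ and field $h$, oscillates persistently at infinite temperature. We prove that an extensive dynamical symmetry of frequency $\omega$ and wave number $k$, which changes the magnetization by $r$, can exist only if $\omega=rh$ and $e^{ik}=\cos r\eta$. Completeness of the known charges is not assumed. It follows that no dynamical susceptibility oscillates persistently when $\eta/\pi$ is irrational, and that the fundamental frequency is exactly $mh$ when $\eta/\pi=n/m$ in lowest terms. This proves that the frequency is a fractal function of the anisotropy.

---

An isolated many-body system can escape stationarity if it has extensive operators that evolve by a pure phase. Medenjak, Buča and Jaksch [1] found such *extensive dynamical symmetries* in the XXZ chain. At $\Delta=\cos(\pi n/m)$, with $n$ even and $m$ odd, a magnetic field makes the semi-cyclic charges of Ref. [2] rotate with frequency $mh$. They concluded that the chain is a time crystal whose frequency is a fractal function of $\Delta$. Later work gave rigorous lower bounds on the oscillating response [3] and general projection theorems [4,5]. The semi-cyclic transfer matrices have been developed for general roots of unity and related to the Onsager algebra [6], and the $3h$ mode at $\Delta=-1/2$ has been recovered by a numerical search [7].

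These results show that certain oscillations are present. The fractal picture also requires that all others be absent: at irrational $\eta/\pi$, in few-body observables, and at frequencies unrelated to $h$. Ref. [1] obtains this from the ansatz that the known charges exhaust the long-time dynamics. Microscopic upper bounds are now available for spin transport [8], but to our knowledge the absence of further oscillations has not been proved at any interacting easy-plane anisotropy.

In this letter we prove it for the whole range $-1<\Delta<1$, for all local observables and all wave numbers. The idea is to send a test particle through a hypothetical dynamical symmetry and to show that the scattering must be trivial.

**Extensive dynamical symmetries.** We work on the infinite chain. Let $\langle\bullet\rangle$ be the normalized trace, $\langle B,A\rangle=\langle B^\dagger A\rangle$, $\|A\|^2=\langle A,A\rangle$, and $\tau$ the shift to the right. Let $\mathcal H$ be the Hilbert space spanned by the Pauli strings whose leftmost nontrivial factor is at site $0$.

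An extensive operator of wave number $k$ is a sum $\sum_xe^{ikx}\tau^xY$ with density $Y\in\mathcal H$. Only $\|Y\|<\infty$ is required, with no condition on the decay of its tails. A traceless local operator $A=\sum_x\tau^xA_x$, with $A_x\in\mathcal H$, defines the density $\hat A=\sum_xe^{-ikx}A_x$. A translation-invariant map $\Theta$ acts on densities as an operator $\hat\Theta(k)$. For $\delta_H=i[H,\bullet]$ this operator is skew-adjoint (Sec. S1). An extensive dynamical symmetry is a nonzero $Y\in\mathcal H$ with

$$\hat\delta_H(k)\,Y=i\omega Y .\tag{1}$$

These vectors account for all persistent motion [4]. If $P_\omega$ projects onto the solutions of (1), the spectral theorem and Wiener's lemma give, for traceless local $A$ and $B$,

$$C_{BA}(k,t):=\sum_xe^{ikx}\langle B,\tau^xA(t)\rangle=\sum_\omega e^{i\omega t}\langle\hat B,P_\omega\hat A\rangle+\varepsilon(t),\qquad \lim_{T\to\infty}\frac1T\int_0^T|\varepsilon|^2dt=0 .\tag{2}$$

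**Heisenberg model and the selection rule.** The Hamiltonian is

$$H=\sum_jH_j+h\sum_js^z_j,\qquad H_j=J\left(s^x_js^x_{j+1}+s^y_js^y_{j+1}+\Delta s^z_js^z_{j+1}\right),\tag{3}$$

with $J\ne0$, $\Delta=\cos\eta$ and $0<\eta<\pi$. An operator has charge $r$ if $[\sum_js^z_j,Y]=rY$. Any solution of (1) splits into solutions of definite charge. We prove two statements.

*(A) Every extensive dynamical symmetry of charge $r$, wave number $k$ and frequency $\omega$ satisfies*

$$\omega=rh,\qquad e^{ik}=\cos r\eta .\tag{4}$$

*(B) If $\eta=\pi n/m$ with $n,m$ coprime, there is one with $r=m$ and $k=\pi n$. At this $k$, the operator $O=s^+_0\cdots s^+_{m-1}$ obeys*

$$\|P_{mh}O\|^2\ \ge\ \frac{m^3}{8^{m-1}}\,\|O\|^2 .\tag{5}$$

Statement (A) is our main result. Statement (B) adapts the construction of Refs. [2,9], and shows that the lowest charge allowed by (4) occurs at every root of unity.

**Dynamical response functions at infinite temperature.** Let $h\neq0$. Inserting (4) and (5) into (2) has the following consequences.

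1. If $\eta/\pi$ is irrational, only $r=k=\omega=0$ is allowed. Every susceptibility relaxes to a constant in mean square, and the constant vanishes for charged or spatially modulated observables.
2. If $\eta=\pi n/m$, every persistent frequency is a multiple of $mh$, and $mh$ occurs. The least common period of all susceptibilities at late times is exactly $2\pi/(m|h|)$. The fundamental mode is uniform for even $n$ and staggered for odd $n$.
3. An observable whose terms contain fewer than $m$ transverse spin operators cannot oscillate persistently. In particular, the transverse magnetization relaxes for all $k$ and all $|\Delta|<1$. This is the criterion used in Ref. [1] to identify the effect as a many-body one.
4. The autocorrelation of $\sum_js^x_js^x_{j+1}s^x_{j+2}$ oscillates persistently if and only if $\Delta=-1/2$. There (5) bounds its normalized amplitude from below by $27/256\approx0.105$, consistent with the value $0.108$ of Ref. [1].
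5. Local correlations $\langle B,A(t)\rangle=\int\frac{dk}{2\pi}C_{BA}(k,t)$ always decay in mean square, since (4) allows at most two values of $k$.

**Tracers and the origin of the selection rule.** Passing an auxiliary spin of rapidity $\lambda$ through the chain defines an isometry $U(\lambda)$ on operators, which commutes with the dynamics (Sec. S2). Such maps also underlie the transport bounds of Ref. [8] and of the works cited there. The proof of (A) has three steps, all at $h=0$.

First, we fuse two Lax operators to obtain a conserved density that drags a string of spin-1 gates (Sec. S3). We call it a *tracer*. It is a finite-rapidity relative of the nonlocal quantum-group currents [10], whose charges were recently used to explain slow decay at $\Delta>1$ [11]. Its mean velocity is

$$v(\lambda)=\frac{J\sin\eta}{2}\,\partial_\lambda\log\chi,\qquad \chi=\frac{2(\cosh2\lambda+2\cos\eta)}{(\cosh2\lambda-\cos\eta)(\cosh2\lambda-\cos3\eta)} .\tag{6}$$

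The tracer acts by $U(\lambda)$ on operators to its left and trivially on those to its right. Stationarity of a four-point function then gives (Sec. S4)

$$P_\omega\,\big(V-v(\lambda)\big)\big(\hat U(\lambda)-1\big)Y=0,\qquad V=-i\partial_k\hat\delta_H .\tag{7}$$

Thus $Y$ either moves with the tracer or is unaffected by it. Since $v(\lambda)$ varies continuously, $\hat U(\lambda)Y=Y$ for all $\lambda$.

Second, the boost operator [12] generates shifts of $\lambda$. A virial identity, in the spirit of Mourre theory [13], gives $\omega\langle Y,\partial_k\hat U\,Y\rangle=0$. The second factor cannot vanish, because $U$ moves operators in one direction only. Hence $\omega=0$ (Sec. S5).

Third, the same identity shows that $\langle Y,\hat U(\lambda)Y\rangle$ is independent of $\lambda$ for auxiliary spin $1/2$. For normalized $Y$ it equals $e^{-ik}$ at $\lambda=0$ and tends to $\cos r\eta$ as $\lambda\to\infty$ (Sec. S6). This gives (4).

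**Conclusion:** In linear response at infinite temperature, the easy-plane Heisenberg chain in a field is a time crystal if and only if $\eta/\pi$ is rational, and the denominator fixes the period.

Several questions remain open. The rule (4) permits the harmonics $2mh,3mh,\dots$, and we have not decided whether they occur. We have not proved that the amplitudes of Ref. [1] are exact. The decay in (2) is in mean square and comes without a rate. Finite temperatures, global quenches and $|\Delta|\ge1$ are not covered.

---

# Supplementary information

## S1. Extensive operators

Let $\mathcal A=\bigoplus_x\tau^x\mathcal H$ be the completion of the traceless local operators. Let $\mathcal D\subset\mathcal A$ consist of the elements whose distance from the operators supported in $[-R,R]$ falls faster than any power of $R$. A translation-invariant map acts on $\mathcal H$ as $\Theta=\sum_d\tau^d\Theta_d$, with $\Theta_d$ mapping into $\mathcal H$, and $\hat\Theta(k)=\sum_de^{-ikd}\Theta_d$. For $A,B\in\mathcal D$ we write

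$$(B,A)_k=\sum_xe^{ikx}\langle B,\tau^xA\rangle=\langle\hat B,\hat A\rangle .$$

Let $\delta_Q=i[Q,\bullet]$, with $Q$ Hermitian, translation invariant and of finite range. We use three facts.

- $\hat\delta_Q(k)$ changes the length of a string by a bounded amount, and has norm $O(\ell)$ on strings of length at most $\ell$. Local vectors are therefore analytic vectors. By Nelson's theorem $\hat\delta_Q(k)$ is essentially skew-adjoint on them, and we use its closure.
- Only the terms of $Q$ that cover site $0$ can move the left end of a string. Hence $\hat\delta_Q(k)-\hat\delta_Q(0)$ is a trigonometric polynomial with bounded coefficients. In particular, $V$ in (7) is bounded and self-adjoint.
- Likewise, $\delta_Q$ changes the radius of a support by a bounded amount, through uniformly bounded terms. Hence $e^{t\delta_Q}$ preserves $\mathcal D$. This is the Lieb–Robinson bound [14] in the norm $\|\bullet\|$.

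The field adds $ihr$ to $\hat\delta_H$ in the sector of charge $r$. We therefore set $h=0$, write $\delta=\delta_H$, and must prove $\omega=0$ and $e^{ik}=\cos r\eta$. We rescale time so that $J\sin\eta=2$.

The rotation $s_j^\pm\to(-1)^js^\pm_j$ sends $H(\eta)$ to $-H(\pi-\eta)$ and $k$ to $k+\pi r$, which leaves both claims unchanged. So it suffices to treat $0<\eta<\pi/2$, assumed in Secs. S2–S6, and $\eta=\pi/2$, treated in Sec. S7. We denote the space of solutions of (1) by $\mathcal Q$.

## S2. Scattering off an auxiliary spin

Put $\phi_x=\sinh(\lambda+i\eta x)$. For any representation of $[\mathbf S^z,\mathbf S^\pm]=\pm\mathbf S^\pm$, $[\mathbf S^+,\mathbf S^-]=\sin(2\eta\mathbf S^z)/\sin\eta$, the Lax operator

$$L_j=\phi_{1/2+2\mathbf S^zs^z_j}+i\sin\eta\,(\mathbf S^+s^-_j+\mathbf S^-s^+_j)$$

obeys the Sutherland equation [15]

$$i[H_j,L_jL_{j+1}]=L_j'L_{j+1}-L_jL'_{j+1}.\tag{S1}$$

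A prime on a function of $\lambda$ denotes $\partial_\lambda$. Equation (S1) is preserved when $L$ is multiplied by a scalar function of $\lambda$, or by a Lax operator on a second auxiliary space.

For auxiliary spin $S=1/2$ take $\mathbf S^\pm|\mu\rangle=|\mu\pm1\rangle$, and for $S=1$ take $\mathbf S^\pm|\mu\rangle=\sqrt{2\Delta}\,|\mu\pm1\rangle$. States with $|\mu|>S$ are dropped. For real $\lambda$, inspection of the $2\times2$ blocks gives $L^\dagger L=|\phi_{S+1/2}|^2$. The gates

$$W=\frac{L}{\phi_1}\quad(S=\tfrac12),\qquad W=\frac{\phi_{1/2}\,L}{\phi_{-1/2}\,\phi_{3/2}}\quad(S=1)$$

are therefore unitary. They are also symmetric matrices. We write $\mathbb E_a$ and $\mathbb E_j$ for the normalized partial traces over the auxiliary spin and over site $j$.

*Loss of memory.* Let $M=W_1\cdots W_d$, and let $X$ act trivially on sites $1,\dots,d$. We claim that

$$\|(1-\mathbb E_a)\,M^{\mp1}XM^{\pm1}\|\le Ce^{-\gamma d}\|X\|\tag{S2}$$

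for some $\gamma>0$, uniformly in a complex neighbourhood of each real $\lambda$. This is asymptotic completeness in the sense of Ref. [16].

The two signs are related by complex conjugation and reflection, so take the upper one. The part of an operator that is trivial on the auxiliary spin commutes with all later gates. The norms of the maps in (S2) are thus submultiplicative in $d$. It suffices to find, for real $\lambda$, one $d$ for which the norm is below $1$, since this persists nearby by continuity.

If there is no such $d$, some traceless auxiliary matrix $e\neq0$ has $\mathbb E_aM^\dagger eM=0$ for every $d$. Then $\operatorname{tr}(e\rho)=0$ for all $\rho$ in the smallest space $\mathcal R$ that contains $1$ and is invariant under the maps

$$\Phi_\sigma(\rho)=\operatorname{tr}_j\big[W_j(\rho\otimes\sigma)W_j^\dagger\big],$$

where $\sigma$ is any $2\times2$ matrix. For a density matrix $\sigma\propto e^{\xi s^z}$, the map acts on diagonal matrices as an irreducible Markov chain with stationary state proportional to $e^{\xi\mathbf S^z}$. Varying $\xi$ shows that $\mathcal R$ contains all diagonal matrices. Moreover,

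$$\Phi_{s^+}(|\mu\rangle\langle\nu|)\propto\phi_{\nu-1/2}\,|\mu+1\rangle\langle\nu|-\phi_{\mu+1/2}\,|\mu\rangle\langle\nu-1| ,\tag{S3}$$

with a nonzero prefactor independent of $\mu,\nu$. Since $\phi_{\pm(S+1/2)}\ne0$, repeated action on $|{\pm S}\rangle\langle{\pm S}|$ produces every matrix unit above the diagonal. As $\mathcal R$ is closed under adjoints, it contains all matrices. Hence $e=0$, which proves (S2).

*The map $U$.* Write $M_j=W_p\cdots W_j$. For local $A$ to the right of $p$, define

$$U(\lambda)A=\lim_{j\to\infty}M_j^{-1}AM_j .$$

By (S2) the limit converges exponentially, is trivial on the auxiliary spin, and is analytic in $\lambda$. The map $U$ is an isometry of $\mathcal A$ that preserves charge and commutes with $\tau$, so each $\hat U(k)$ is an isometry. For support of size $R$, Cauchy estimates on a disc of radius of order $1/R$ bound the $\lambda$-derivatives by powers of $R$. Thus $U$ and its derivatives map $\mathcal D$ continuously into itself.

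The map $U$ never extends a support to the left, so $U_d=0$ for $d<0$. For local $A,B\in\mathcal H$ and large $j$ we have $\langle B,U_dA\rangle=\langle M_j(\tau^dB)M_j^{-1},A\rangle$. By (S2), the first entry is trivial on site $0$ up to an error $Ce^{-\gamma d}\|B\|$. Hence

$$\hat U(k)=\sum_{d\ge0}e^{-ikd}U_d,\qquad\|U_d\|\le Ce^{-\gamma d}.\tag{S4}$$

*Commutation relations.* Let $\partial_l$ differentiate only the gate at site $l$. Summing (S1) with weights $g_l$ gives

$$i\Big[\sum_lg_lH_l,M_j\Big]=\sum_{l=p}^j(g_l-g_{l-1})\,\partial_lM_j+g_{p-1}GM_j+g_jM_j\tilde G,\tag{S5}$$

where $G=(i[H_{p-1},W_p]+W_p')W_p^{-1}$ and $\tilde G=W_j^{-1}(i[H_j,W_j]-W_j')$. The operator $G$ commutes with $A$, and $[\tilde G,M_j^{-1}AM_j]$ is exponentially small in $j$. Let $\mathcal B=i[\sum_llH_l,\bullet]$ be the boost. The choices $g_l=1$ and $g_l=l$ give, on $\mathcal D$,

$$[\delta,U]=0,\qquad[\mathcal B,U]=U'.\tag{S6}$$

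In particular, $\hat U$ preserves $\mathcal Q$.

For two auxiliary spins $S=1$ with nearby rapidities, there is an invertible $R$-matrix, acting on the auxiliary spins only, that exchanges the order of their Lax operators [17]. It commutes with $A$ and with both limits $U(\lambda_1)U(\lambda_2)A$ and $U(\lambda_2)U(\lambda_1)A$. These limits are therefore equal, and $[U,U']=0$.

## S3. The tracer

In Secs. S3–S5 the symbols $W$ and $U$ refer to $S=1$. Multiply two spin-$1/2$ Lax operators on different auxiliary spaces, and use the auxiliary basis

$$|{\uparrow\uparrow}\rangle,\quad\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt{2\Delta}},\quad|{\downarrow\downarrow}\rangle,\quad\frac{|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle}{2\sin^2\eta}.$$

The product follows from three identities:

$$\phi_{-1/2}\phi_{3/2}=\phi_{1/2}^2+\sin^2\eta,\qquad\phi_{3/2}+\phi_{-1/2}=2\Delta\phi_{1/2},\qquad\phi_{3/2}-\phi_{-1/2}=2i\sin\eta\,\phi_{1/2}' .$$

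It reads

$$\frac{L(\lambda-\frac{i\eta}2)\,L(\lambda+\frac{i\eta}2)}{\phi_{-1/2}\phi_{3/2}}=\begin{pmatrix}W&b\\0&1\end{pmatrix},\qquad b=\frac1{\phi_{-1/2}\phi_{3/2}}\begin{pmatrix}-\phi'_{1/2}\,s^-\\ \sqrt{2\Delta}\,s^z\\ \phi'_{1/2}\,s^+\end{pmatrix}.$$

Here $\langle b^\dagger b\rangle=\chi$, the function in (6). The upper right block of (S1) is

$$i[H_1,W_1b_2+b_1]=W_1'b_2+b_1'-W_1b_2' .\tag{S7}$$

The tracer is the three-component column $z_j=M_{j-1}b_j$. The operator $G$ in (S5) is anti-Hermitian. So $\tilde H=H+iG$ is a Hamiltonian, which differs from $H$ only on the auxiliary spin and the sites $p-1,p$. We evolve columns by $X(t)=e^{i\tilde Ht}Xe^{-iHt}$. Telescoping (S1) along the string and using (S7) at its end gives, for $j>p+1$,

$$\dot z_j=i[H,z_j]-Gz_j=I_{j-1}-I_j,\qquad I_j=M_{j-1}\big(b_j'-i[H_j,b_j]\big).\tag{S8}$$

We regroup the two terms of the current by their last site:

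$$c_j=M_{j-1}b_j'-M_{j-2}\,i[H_{j-1},b_{j-1}] .$$

Both $z_j$ and $c_j$ are uniformly bounded, act trivially to the right of $j$, and are annihilated by $\mathbb E_j$.

With $X=W_1b_2$ we have $\langle z_j^\dagger c_j\rangle=\langle b^\dagger b'\rangle-\langle X^\dagger i[H_1,b_1]\rangle$. Eliminate $i[H_1,b_1]$ using (S7). The terms $\langle X^\dagger W_1'b_2\rangle$ and $\langle X^\dagger i[H_1,X]\rangle$ are imaginary, while $\langle X^\dagger b_1'\rangle=0$ and $\langle X^\dagger W_1b_2'\rangle=\langle b^\dagger b'\rangle$. Therefore

$$\langle z_j^\dagger z_j\rangle=\chi,\qquad\operatorname{Re}\langle z_j^\dagger c_j\rangle=2\operatorname{Re}\langle b^\dagger b'\rangle=\chi'=v\chi .\tag{S9}$$

## S4. Crossing of a tracer and a dynamical symmetry

Fix $\lambda$, let $N\to\infty$, and start the string at $p=-N^2$. For real, smooth, compactly supported $f$, define the wave packets

$$A[f]=N^{-1/2}\sum_xf(x/N)\,e^{ikx}\tau^xA,\qquad w[f]=N^{-1/2}\sum_jf(j/N)\,w_j,$$

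where $A\in\mathcal H$ and $w\in\{z,c\}$. We use the norms $\|X\|_q=\langle(X^\dagger X)^{q/2}\rangle^{1/q}$, which time evolution preserves.

*Moments.* If a column $X$ is trivial on site $j$, the terms of $\|X+w_j\|_4^4$ linear in $w_j$ vanish. Hölder's inequality on the other terms gives $\|X+w_j\|_4^2\le\|X\|_4^2+4\|w_j\|_4^2$. Adding the terms of $w[f]$ one at a time, we obtain $\|w[f]\|_4=O(1)$.

For local $A$, expand $\|A[f]\|_6^6$ over six positions. A term vanishes if one support is disjoint from all others. Terms with at most two connected groups of supports contribute $O(1/N)$. The rest are the 15 pairings, each bounded by $\|A[f]\|_2^6+O(1/N)$. Thus

$$\limsup_{N\to\infty}\|A[f]\|_6\le C_f\|A\|,\tag{S10}$$

where $C_f$ does not depend on $A$ or on its range.

*Static four-point function.* For chain operators $X_1,X_3$ and columns $X_2,X_4$, put $F(X_1,X_2,X_3,X_4)=\langle X_1^\dagger X_2^\dagger X_3X_4\rangle$. Hölder's inequality gives $|F|\le C\prod_i\|X_i\|_4$. For local $A,B\in\mathcal H$ and $w,\tilde w\in\{z,c\}$, we claim that

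$$F\big(B[f_1],\tilde w[f_2],A[f_3],w[f_4]\big)\to\langle\tilde w_j^\dagger w_j\rangle\iint(f_1f_3)(x)\,(f_2f_4)(y)\,\big\langle B,[1+\mathbf 1_{x<y}(\hat U-1)]A\big\rangle\,dx\,dy .\tag{S11}$$

The left side is $N^{-2}$ times a sum of $O(N^4)$ uniformly bounded terms. Split the four positions into clusters at the gaps longer than $D=\log^2N$. There are three cases.

1. *The two tracers lie in different clusters.* A single string then crosses a gap, and tracing out the gap produces a power $D-O(1)$ of $\mathbb E_jW_j$ or of its adjoint. This matrix is diagonal. Each entry is the mean of two diagonal entries of $W$, at least one of which has modulus below $1$. Such terms are $O(e^{-\gamma D})$ and are negligible.
2. *Both tracers and $A$ lie in one cluster.* The strings cancel to the left of the cluster. Since $B$ is traceless, it must lie in the same cluster. There are only $O(ND^3)$ such terms.
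3. *The tracers share a cluster, and $A$ lies in another.* If $A$ is on their right, it commutes with them. If it is on their left, the strings conjugate it. By (S2) it is then replaced by $UA$ truncated at distance $D/2$, with error $O(e^{-\gamma D/2})$. In both situations the resulting operator is traceless, so $B$ must lie in the cluster of $A$, and the trace factorizes. The tracer factor vanishes unless the two tracer positions coincide. Summing over the position of $B$ gives $\langle B,A\rangle$ or $\langle B,\hat UA\rangle$, respectively.

The remaining double Riemann sum converges to (S11).

*Time evolution.* For $Y\in\mathcal Q$, Taylor expansion of $f$ gives

$$(\delta-i\omega)Y[f]=N^{-1}(VY)[\partial f]+O(N^{-2})$$

in the norm $\|\bullet\|_2$, where $\partial f$ is the derivative of $f$. Similarly, (S8) gives $\dot z[f]=N^{-1}c[\partial f]+O(N^{-3/2})$ in operator norm.

Take $Y,Y_1\in\mathcal Q$. Choose local $A,\tilde A,B,\tilde B\in\mathcal H$ within $\epsilon<1$ of $Y,VY,Y_1,VY_1$, respectively. Choose $f$ with $\int f^3\neq0$, and $g$ equal to $1$ on the support of $f$. Set

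$$(X_i)=\big(B[f],\,z[f],\,A[g],\,z[f]\big),\qquad(Z_i)=\big(\tilde B[\partial f],\,c[\partial f],\,\tilde A[\partial g],\,c[\partial f]\big).$$

We include a factor $e^{-i\omega t}$ in the evolution of the first and third entries. Then, for $|t|\le N$,

$$X_i(t)=X_i+\frac1N\int_0^tZ_i(u)\,du+E_i(t).\tag{S12}$$

For the tracers, $\|E_i\|_4\to0$. For the other two entries and large $N$, we have $\|E_i\|_2\le C\epsilon$. Applying (S10) to the other terms of (S12) also gives $\|E_i\|_6\le C$. Here and below $C$ does not depend on $\epsilon$. Hence

$$\|E_i\|_4\le\|E_i\|_2^{1/4}\|E_i\|_6^{3/4}\le C\epsilon^{1/4}.$$

By the Lieb–Robinson bound [14], $H$ and $\tilde H$ evolve the third entry identically up to $o(1)$, because they differ only at a distance of order $N^2$. So $F$ is invariant, up to $o(1)$, when all four entries are evolved for the same time $|t|\le N$.

Insert (S12) at $t=\theta N$, with $0<\theta<1$, into this invariance. Terms with two or more integrals are $O(\theta^2)$. In a term with a single $Z_i(u)$, evolve all entries back by $u$, and replace the other three by their initial values. By (S12) this changes the integrand by $O(\theta+\epsilon^{1/4})$. We obtain

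$$\theta\,\lim_{N\to\infty}\Big|\sum_{i=1}^4F(X_1,\dots,Z_i,\dots,X_4)\Big|\le C(\theta^2+\epsilon^{1/4}).$$

Evaluate the limit with (S11) and (S9), then let $\epsilon\to0$, and finally $\theta\to0$. The term $i=3$ vanishes because $f\,\partial g=0$. In the other terms, the $1$ in the square bracket of (S11) multiplies a total derivative and drops out. What remains is

$$0=\chi\iint_{x<y}\Big[\partial f(x)\,f^2(y)\,\langle VY_1,(\hat U-1)Y\rangle+v\,f(x)\,\partial(f^2)(y)\,\langle Y_1,(\hat U-1)Y\rangle\Big]dx\,dy .$$

The right side equals $\chi\,\langle Y_1,(V-v)(\hat U-1)Y\rangle\int f^3$. This proves (7).

The vector $(\hat U-1)Y$ lies in $\mathcal Q$. The self-adjoint operator $P_\omega VP_\omega$ has at most countably many eigenvalues, since $\mathcal H$ is separable. The function $v(\lambda)$ is analytic and nonconstant, so it avoids these eigenvalues for all but countably many $\lambda$. By continuity,

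$$\hat U(\lambda)Y=Y\qquad\text{for all }Y\in\mathcal Q,\ \lambda\in\mathbb R.\tag{S13}$$

## S5. The frequency

*A virial identity.* Let $\Theta$ be a translation-invariant isometry of $\mathcal A$ that preserves $\mathcal D$. Assume that $\hat\Theta(k)$ is continuously differentiable in operator norm, and that $\Gamma=[\mathcal B,\Theta]$ commutes with $\Theta$. Let $\Pi$ project onto the fixed vectors of $\hat\Theta(k)$. If $Y\in\mathcal Q$ and $\hat\Theta Y=Y$, then for all local $A\in\mathcal H$

$$\langle Y,\widehat{\Gamma A}\rangle=-\omega\,\langle Y,(\partial_k\hat\Theta)\,\Pi A\rangle .\tag{S14}$$

To prove this, note that $\tau^x\mathcal B=(\mathcal B-x\delta)\tau^x$, and that $\mathcal B$ and $\delta$ are skew-symmetric. Hence, on $\mathcal D$,

$$(B,\mathcal BA)_k+(\mathcal BB,A)_k=-i\partial_k(\delta B,A)_k .$$

Take local $A,B\in\mathcal H$ and replace $A$ by $\Theta^NA$. Use $[\mathcal B,\Theta^N]=N\Theta^{N-1}\Gamma$ and divide by $N$:

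$$\langle B,\hat\Theta^{N-1}\widehat{\Gamma A}\rangle=-\frac iN\sum_{l=0}^{N-1}\big\langle\hat\delta B,\ \hat\Theta^{N-1-l}(\partial_k\hat\Theta)\hat\Theta^lA\big\rangle+O(1/N).$$

Local vectors form a core, so we can choose $B$ with $\|B-Y\|+\|\hat\delta B-i\omega Y\|<\epsilon$. Replacing $B$ by $Y$ in the two displayed terms costs $O(\epsilon)$, uniformly in $N$. A fixed vector of an isometry is also fixed by its adjoint, so the powers of $\hat\Theta$ next to $Y$ drop out. Now let $N\to\infty$, using the mean ergodic theorem, and then let $\epsilon\to0$. This gives (S14).

*Application to $\Theta=U$.* The hypotheses hold by Sec. S2 and (S13), with $\Gamma=U'$. The left side of (S14) is $\partial_\lambda\langle Y,\hat UA\rangle=\partial_\lambda\langle Y,A\rangle=0$. Letting $A\to Y$ gives

$$\omega\,\langle Y,(\partial_k\hat U)Y\rangle=0 .\tag{S15}$$

Normalize $\|Y\|=1$ and put $\psi(\zeta)=\sum_{d\ge0}\zeta^d\langle Y,U_dY\rangle$. By (S4), $\psi$ is analytic in a neighbourhood of the closed unit disc. It satisfies $|\psi|\le1$ on the disc and $\psi(e^{-ik})=1$.

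We next show that $|\psi(0)|<1$. Write $Y=\sum_{\alpha=\pm,z}s^\alpha_0Y_\alpha$, with $Y_\alpha$ supported to the right of $0$. Conjugation by the gates on positive sites preserves the norm and commutes with $\mathbb E_0$. The auxiliary matrices $\mathbb E_0(W_0^\dagger s_0^\alpha W_0)=\frac12\overline{\Phi_{s^\alpha}(1)}$ have different charges, so they are orthogonal. Thus

$$1-\|U_0Y\|^2=\|\mathbb E_0UY\|^2=\frac14\sum_\alpha\|\Phi_{s^\alpha}(1)\|^2\,\|Y_\alpha\|^2 .$$

All three matrices $\Phi_{s^\alpha}(1)$ are nonzero. By (S3), $\langle1|\Phi_{s^+}(1)|0\rangle\propto\phi_{-1/2}-\phi_{3/2}\neq0$, and $\Phi_{s^-}(1)$ is the adjoint of $\Phi_{s^+}(1)$. Also $\langle1|\Phi_{s^z}(1)|1\rangle=2\Delta\sin^2\eta/|\phi_{3/2}|^2\neq0$. Hence $|\psi(0)|\le\|U_0Y\|<1$.

The Schwarz lemma now bounds $(1-|\psi(\zeta)|)/(1-|\zeta|)$ from below by a positive constant. So the derivative of $\psi$ at $e^{-ik}$ is nonzero, that is, $\langle Y,(\partial_k\hat U)Y\rangle\neq0$. By (S15), $\omega=0$.

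## S6. The wave number

Define $\delta^{(1)}=\delta$ and $\delta^{(\nu+1)}=[\mathcal B,\delta^{(\nu)}]$. It is known [12] that $\delta^{(\nu)}=i[Q_\nu,\bullet]$, where the $Q_\nu$ are mutually commuting, Hermitian, translation invariant and of finite range.

Let $Y\in\mathcal Q$ have charge $r$ and norm $1$. We show by induction that $\hat\delta^{(\nu)}Y=0$. The case $\nu=1$ is Sec. S5. Given the case $\nu$, apply (S14) to $\Theta=\exp\delta^{(\nu)}$, for which $\Gamma=\Theta\delta^{(\nu+1)}$. Since $\omega=0$, we get $\langle Y,\hat\delta^{(\nu+1)}A\rangle=0$ for all local $A$. Essential skew-adjointness then gives $\hat\delta^{(\nu+1)}Y=0$.

Now let $U$ refer to $S=1/2$. At $\lambda=0$ the gate is the swap, so $U(0)=\tau$. By (S6), the derivatives of $U$ at $\lambda=0$ are the repeated commutators of $\mathcal B$ with $\tau$. Since $[\mathcal B,\tau]=\delta\tau$, each is a sum of terms $\delta^{(\nu_1)}\cdots\delta^{(\nu_l)}\tau$ with $l\ge1$. For local $A$, all derivatives of the analytic function $\langle Y,\hat U(\lambda)A\rangle$ therefore vanish at $0$, and the function is constant. Hence

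$$\langle Y,\hat U(\lambda)Y\rangle=e^{-ik}\qquad\text{for all real }\lambda.\tag{S16}$$

It remains to let $\lambda\to\infty$. Put $\kappa=\sin\eta/|\phi_1|$, which tends to $0$. The diagonal part of $W$ is $e^{i\eta(2\mathbf S^zs^z-1/2)}+O(\kappa^2)$, and its spin-flip entries have modulus $\kappa$. Let $A,B\in\mathcal H$ have charge $r$ and support in $[0,R]$. Then

$$\langle B,\hat UA\rangle=\sum_{x\ge0}e^{-ikx}\langle\tau^xB,UA\rangle .$$

For fixed $j$, $M_j^\dagger AM_j\to e^{-2i\eta r\mathbf S^z}A$. The terms with $x\le R$ involve finitely many gates, so their sum tends to $\cos(r\eta)\langle B,A\rangle$.

A term with $x>R$ equals $e^{-ikx}\langle e_B,\Psi^{x-R-1}e_A\rangle$, where $\Psi(e)=\mathbb E_j(W_j^\dagger eW_j)$. Here $e_A$ and $e_B$ are the normalized traces over $[0,R]$ of $M^\dagger AM$ and $MBM^\dagger$, with $M=W_0\cdots W_R$. They are traceless $2\times2$ matrices of charge $r$, and they tend to $0$ because $A$ and $B$ are traceless.

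- If $|r|\ge2$, they vanish identically.
- If $|r|=1$, $\Psi$ multiplies them by $\cos\eta\,\sinh^2\lambda/|\phi_1|^2\le\cos\eta<1$. The sum over $x>R$ tends to $0$.
- If $r=0$, they are multiples of $\mathbf S^z$ of size $O(\kappa^2)$, since a single flip cannot contribute to a diagonal entry. As $\Psi(\mathbf S^z)=(1-\kappa^2)\mathbf S^z$, the sum over $x>R$ is $O(\kappa^2)$.

The isometries $\hat U(\lambda)$ thus converge weakly to $\cos r\eta$ on the sector of charge $r$. Together with (S16), this gives $e^{-ik}=\cos r\eta=e^{ik}$.

## S7. The free point

At $\eta=\pi/2$ the spin-$1/2$ results of Sec. S2, the identity (S14) and Sec. S6 hold unchanged. Only $\omega=0$ needs a separate proof.

For odd $r$, repeat Sec. S4 with a one-dimensional auxiliary space, $W=e^{\pm i\pi s^z}$ and $b=s^+$. Let $\tilde H$ be $H$ with the sign of $H_{p-1}$ reversed. Then $z_j$ is a Jordan–Wigner fermion times a phase, and $\dot z_j=\pm\frac J2(z_{j-1}-z_{j+1})$. So $c_j=\pm Jz_j$ and $v=\pm J$, while $\mathbb E_jW_j=0$ and $U=(-1)^r$. Equation (7) gives $P_\omega VY=JY$ and $P_\omega VY=-JY$, so $Y=0$.

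For even $r$, expand in products of an even number $d\ge2$ of fermion modes. On each such sector, $\hat\delta(k)$ multiplies by $iJ\sum_{l=1}^d\pm\cos k_l$ on the torus of fixed total momentum. This function is analytic and has mean zero. An eigenvector requires it to be constant on a set of positive measure, and hence identically zero. So $\omega=0$, which completes the proof of (A).

## S8. Semi-cyclic dynamical symmetries at all roots of unity

Let $\eta=\pi n/m$ with $n,m$ coprime. On the states $|0\rangle,\dots,|m\rangle$ take the representation $\mathbf S^z|l\rangle=-l|l\rangle$,

$$\sin\eta\;\mathbf S^-=|1\rangle\langle0|+\sum_{l=1}^{m-1}\sin l\eta\,|l+1\rangle\langle l|,\qquad\sin\eta\;\mathbf S^+=-\sum_{l=2}^{m-1}\sin l\eta\,|l-1\rangle\langle l| .$$

The relations of Sec. S2 hold because $\sin m\eta=0$. At $\lambda=i(\pi-\eta)/2$,

$$K:=-iL=\cos(\eta\mathbf S^z)+\sin\eta\,(\mathbf S^+s^-+\mathbf S^-s^+),\qquad L'=-2s^z\sin(\eta\mathbf S^z).$$

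Since $L'|0\rangle=0$ and $\langle m|L'=0$, Eq. (S1) shows that $\langle m|K_1\cdots K_N|0\rangle$ commutes with the open chain $\sum_{j=1}^{N-1}H_j$.

Expand this operator over paths of the auxiliary state. A path cannot return to $0$ or leave $m$, and $K_{00}=1$, $K_{mm}=(-1)^n$. Up to an overall sign, the operator is therefore $\sum_x(-1)^{nx}\tau^xY$ restricted to the strings that fit in $[1,N]$. Here $Y$ has charge $m$. It is the sum over the paths that leave $0$ at their first step and reach $m$ at their last.

Different paths give orthogonal strings. The squared norm of a string is $1/2$ times the probability of its path in a random walk started at $l=1$. This walk stays put with probability $\cos^2l\eta$, and moves to either neighbour with probability $\frac12\sin^2l\eta>0$. It is unbiased, so it reaches $m$ before $0$ with probability $1/m$. Hence $\|Y\|^2=1/(2m)$.

Pair the commutation relation with a local operator in the bulk, and send both ends of the chain to infinity. This gives $\langle Y,\hat\delta(\pi n)A\rangle=0$ for all local $A$, so $\hat\delta(\pi n)Y=0$. In a field, $Y$ has frequency $mh$.

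The shortest path contributes $O\prod_{l=1}^{m-1}\sin l\eta$, and $\prod_{l=1}^{m-1}|\sin l\eta|=m/2^{m-1}$. With $\|O\|^2=2^{-m}$ we obtain

$$\frac{\|P_{mh}O\|^2}{\|O\|^2}\ \ge\ \frac{|\langle Y,O\rangle|^2}{\|Y\|^2\,\|O\|^2}=2m\cdot\frac{m^2}{4^{m-1}}\cdot2^{-m}=\frac{m^3}{8^{m-1}},$$

which proves (B).
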